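\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gen}{\mathcal{L}}

\title{On the compensator of the Snell envelope:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semimartingale with integrable supremum and drift $D^+-D^-$, and
let $A$ be the compensator of its Snell envelope $S$. Jacka and Norgilas proved
that $dA=\mu\,dD^-$ with $0\le\mu\le1$. We derive this from one observation:
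locally, $S+D^-$ is a supremum of submartingales, one for each stopping rule.
The proof needs no discretisation, compactness, penalisation or local time. In
the Markovian setting, two applications of Fatou's lemma then show that the value
function lies in the domain of the martingale generator whenever the payoff does.
\end{abstract}

\section{Introduction}\label{intro}
The optimal stopping problem for a gains process $G$ asks for the largest value
of $\E[G_\tau]$ over stopping times $\tau$. Its solution is encoded in the Snell
envelope $S$, which records at each time the best conditional reward still
available (see El Karoui \cite{EK}). The envelope is a supermartingale, and the
increasing process $A$ in its Doob--Meyer decomposition measures the value lost
by waiting. When $G$ is a semimartingale with drift $D^+-D^-$, one expects
waiting to be costly only through $D^-$.

In the Markovian setting, $G=g(X)$ and $S=V(X)$, where $V$ is the value function.
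Information about $A$ is then information about the regularity of $V$, and this
led Jacka and Norgilas \cite{JN} to the following problem.
\begin{question}
If the martingale generator of $X$ can be applied to $g$, can it also be applied
to $V$?
\end{question}
They gave a positive answer by way of their main result \cite[Theorem~3.3]{JN}:
\begin{quote}
\emph{almost surely, the measure $dA$ has a density with respect to $dD^-$, and
this density takes its values in $[0,1]$.}
\end{quote}

We give a short proof of this theorem, in full generality. The idea is to write
\begin{equation}\label{idea}
S_t+D^-_t=\esssup_{\tau}\big(\E[G_{t\vee\tau}\mid\F_t]+D^-_t\big),
\end{equation}
where $\tau$ runs over \emph{all} stopping times, so that the index set does not
depend on $t$. The process in parentheses has drift $dD^-$ up to $\tau$ and drift
$dD^+$ afterwards, so it is a local submartingale. Hence so is the supremum, and
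its drift $D^--A$ must be increasing.

Earlier proofs follow two main routes. The first starts from Jacka's study
\cite{Jacka} of the local time of $S-G$ at zero, and was developed for reflected
BSDEs by El Karoui et al.\ \cite{EKPPQ} and by Cr\'epey and Matoussi \cite{CM};
see also Akdim, Haddadi and Ouknine \cite{AHO} for barriers with regulated paths.
It combines the Meyer--Tanaka formula with the fact that $A$ grows only on the
contact set. It can give finer information on the density, which we do not seek.
The second route is that of \cite{JN}. There one estimates the conditional
increments of $S$, sums the estimates along partitions, and passes to the limit
for $A$ and $D^-$ together, using Jakubowski's almost sure approximation of
compensators \cite{Jak}, which rests on Koml\'os's theorem. Our proof uses none of
these tools. Beyond the results needed to define $S$, $A$ and $D^-$, it needs
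only optional sampling.

The inequality also has older analytic relatives. It is a probabilistic form of
the Lewy--Stampacchia inequality for the obstacle problem (see Gigli and Mosconi
\cite{GM}). Closer still is Mokobodzki's theorem that, for excessive functions $u$
and $v$, the difference between $u$ and the r\'eduite of $u-v$ is again excessive
\cite{Mok}. When $D^+$ and $D^-$ are integrable, their potentials play the parts
of $v$ and $u$. That a common lower bound on the drift survives a supremum is
likewise a classical principle, familiar from semiconvex functions. Our
contribution is only the proof by way of \eqref{idea}, which we have not seen
elsewhere.

Section~\ref{prelim} states the standard results that we use.
Section~\ref{maingen} contains the whole proof of the main theorem.
Section~\ref{mainmark} deduces the answer to the question above
\cite[Theorem~3.11]{JN}, without the theory of additive functionals used there.
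The appendix settles two points of convention and is not needed for the main
proof.

\section{Preliminaries}\label{prelim}
\subsection{General framework}\label{prelimgen}
Let $(\Omega,\F,(\F_t),\Prob)$ satisfy the usual conditions, and let
$T\in(0,\infty]$ be the horizon. If $T<\infty$, we keep the filtration and all
processes constant after $T$. This does not change the stopping problem, so we may
take $T=\infty$. As in \cite{JN}, $\F_\infty=\bigvee_t\F_t$ and
$G_\infty=\liminf_{t\to\infty}G_t$. We write $\T$ for the set of all
$[0,\infty]$-valued stopping times, and $Z^\rho_t=Z_{t\wedge\rho}$.

The gains process $G$ is adapted and c\`adl\`ag, and satisfies
\begin{equation}\label{sup}
\E\Big[\sup_{t\ge0}|G_t|\Big]<\infty .
\end{equation}
Three textbook results define the objects in the main theorem.

\begin{theorem}[Snell envelope; {\cite[Appendix I]{DM}, \cite{EK}}]\label{snell}
There is a c\`adl\`ag supermartingale $S$ of class (D) such that, for every finite
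stopping time $\sigma$,
\begin{equation}\label{defS}
S_\sigma=\esssup_{\tau\in\T,\ \tau\ge\sigma}\E[G_\tau\mid\F_\sigma]\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{theorem}[Doob--Meyer; {\cite[I.3.15, I.3.16]{JS}}]\label{DMthm}
A c\`adl\`ag local submartingale $Z$ has exactly one decomposition $Z=Z_0+L+K$ in
which $L$ is a local martingale, $K$ is predictable and of finite variation, and
$L_0=K_0=0$. The process $K$ is increasing. If $Z$ is of class (D), then $L$ is a
uniformly integrable martingale and $K$ is integrable.
\end{theorem}

Applying this to $-S$ gives
\begin{equation}\label{decS}
S=S_0+M-A,
\end{equation}
where $M$ is a uniformly integrable martingale and $A$ is predictable, increasing
and integrable. (In \cite{JN} the initial value $S_0$ is absorbed into $A$, which
does not affect its increments.)

\begin{theorem}[Canonical decomposition; {\cite[I.4.23, I.3.3, I.3.10]{JS}}]
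\label{canon}
A semimartingale $G$ satisfying \eqref{sup} can be written uniquely as
\begin{equation}\label{decG}
G=G_0+N+D^+-D^-,
\end{equation}
where $N$ is a local martingale, $D^+$ and $D^-$ are predictable increasing
processes with mutually singular measures, and all three start at zero. Moreover,
there are bounded stopping times $\rho_n\uparrow\infty$ such that
\begin{equation}\label{loc}
N^{\rho_n}\text{ is a uniformly integrable martingale and }
\E[D^+_{\rho_n}+D^-_{\rho_n}]<\infty .
\end{equation}
\end{theorem}

Increasing processes are identified with measures on $(0,\infty)$. A finite
horizon is therefore included in the time interval, together with any jump there.
For the point $t=\infty$, see Lemma~\ref{endpoint}.

\subsection{Markovian setting}\label{prelimmark}
Let $X$ be a right process with state space $E$ (including the cemetery, if there
is one), semigroup $(P_t)$, laws $\Prob_x$ and augmented natural filtration
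$(\F_t)$. A universally measurable function $f:E\to\mathbb R$ belongs to the
domain $\mathbb D(\gen)$ of the martingale generator if there is a universally
measurable function $\gen f$ such that, under every $\Prob_x$,
\[
f(X_t)-f(X_0)-\int_0^t\gen f(X_s)\,ds
\]
is a c\`adl\`ag local martingale, the integral being absolutely convergent. (The
definition in \cite{JN} is phrased for Borel functions; see Lemma~\ref{borel}.)

For a Borel payoff $g$, put $G=g(X)$ and $V(x)=\sup_{\tau\in\T}\E_x[G_\tau]$. A
finite horizon is treated by passing to the space-time process stopped at $T$. As
in \cite{JN}, the link with the general framework is the following result.

\begin{theorem}[El Karoui, Lepeltier and Millet \cite{ELM}]\label{ELMthm}
Suppose that $G$ is c\`adl\`ag and satisfies \eqref{sup} under every $\Prob_x$.
Then $V$ is universally measurable, and $V(X)$ is the Snell envelope of $G$ under
every $\Prob_x$.
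\end{theorem}

\section{Main results}\label{main}
\subsection{General framework}\label{maingen}
\begin{assumption}\label{ass}
$G$ is a semimartingale satisfying \eqref{sup}.
\end{assumption}
Jacka and Norgilas also assume that $G\in\mathcal H^1_{loc}$. By \eqref{sup} and
\eqref{loc}, this holds automatically.

\begin{theorem}\label{mainthm}
Under Assumption~\ref{ass}, the process $D^--A$ is increasing. Consequently,
almost surely, $dA=\mu\,dD^-$ for a density $\mu$ with $0\le\mu\le1$.
\end{theorem}

\begin{proof}
For $\tau\in\T$, let $L(\tau)$ be the c\`adl\`ag martingale
$L_t(\tau)=\E[G_\tau\mid\F_t]$, and set
\[
Y_t(\tau)=L_t(\tau)+G_t-G_{t\wedge\tau}+D^-_t,\qquad Z_t=S_t+D^-_t .
\]
Let $\sigma$ be a finite stopping time. Since
$G_{\sigma\vee\tau}=G_\tau+G_\sigma-G_{\sigma\wedge\tau}$, we have
$Y_\sigma(\tau)=\E[G_{\sigma\vee\tau}\mid\F_\sigma]+D^-_\sigma$. The times
$\sigma\vee\tau$ are exactly the stopping times not smaller than $\sigma$, so
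\eqref{defS} reads
\begin{equation}\label{supY}
Z_\sigma=\esssup_{\tau\in\T}Y_\sigma(\tau).
\end{equation}
On the other hand, by \eqref{decG},
\[
Y_t(\tau)=\underbrace{L_t(\tau)+N_t-N_{t\wedge\tau}}_{\text{local martingale}}
+\underbrace{D^-_{t\wedge\tau}+D^+_t-D^+_{t\wedge\tau}}_{\text{increasing}} .
\]
So if $\rho=\rho_n$ is as in \eqref{loc}, every $Y(\tau)$ stopped at $\rho$ is a
submartingale. For $s\le t$, using \eqref{supY},
\[
Y_{s\wedge\rho}(\tau)\le\E[Y_{t\wedge\rho}(\tau)\mid\F_s]
\le\E[Z_{t\wedge\rho}\mid\F_s].
\]
Taking the essential supremum over $\tau$ shows that the integrable process
$Z^\rho$ is a submartingale. Thus
\[
Z=S_0+M+(D^--A)
\]
is a local submartingale, and $D^--A$ is increasing by Theorem~\ref{DMthm}. This
says that $0\le dA\le dD^-$ on almost every path, and the Radon--Nikodym theorem
supplies $\mu$.
\end{proof}

\begin{remark}
For $G\in\mathcal H^1$, the submartingale inequality for $Z$ is the conditional
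estimate that Jacka and Norgilas go on to sum along partitions. Here it is a
consequence of \eqref{supY}, and nothing has to be summed. Localisation is also
immediate, because we stop the processes $Y(\tau)$ and leave the optimisation
problem unchanged. This matters, since $S^\rho$ is in general not the Snell
envelope of $G^\rho$.
\end{remark}

\begin{remark}
The last step does not conceal an approximation argument inside the existence half
of Theorem~\ref{DMthm}: the uniqueness half is enough. Indeed, consider the finite
measures
\[
\alpha(H)=\E\int_0^\rho 1_H\,dA,\qquad \delta(H)=\E\int_0^\rho 1_H\,dD^-
\]
on the predictable $\sigma$-field. Since $Z^\rho$ is a submartingale,
$\alpha\le\delta$ on the rectangles $F\times(s,t]$ with $F\in\F_s$. These form a
generating semiring, so $\alpha\le\delta$ everywhere. Take a predictable version
$\mu$ of $d\alpha/d\delta$ with values in $[0,1]$. Then
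$A^\rho-\int_0^{\cdot\wedge\rho}\mu\,dD^-$ is a predictable martingale of finite
variation, and therefore vanishes. Pasting over the intervals
$(\rho_{n-1},\rho_n]$, with $\rho_0=0$, shows in addition that the density in
Theorem~\ref{mainthm} can be chosen predictable.
\end{remark}

\subsection{Markovian setting}\label{mainmark}
It remains to express the density of $A$ as a function of the state, the same for
all starting points. Jacka and Norgilas appeal to a result on additive functionals
from \cite{CJPS}. We use difference quotients instead, in the spirit of
Mokobodzki's work on relative densities of potentials \cite{Mok}.

\begin{theorem}\label{markov}
Let $X$ be a right process, and let $g\in\mathbb D(\gen)$ be a Borel function with
$\E_x[\sup_t|g(X_t)|]<\infty$ for every $x\in E$. Then $V\in\mathbb D(\gen)$, and
one may take
\[
\gen V=-\min\{k,(\gen g)^-\},\qquad\text{where }
k=\liminf_{n\to\infty}n\,(V-P_{1/n}V).
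\]
\end{theorem}

\begin{proof}
By Theorem~\ref{ELMthm}, $V(X)$ is a supermartingale under every $\Prob_x$. Hence
the functions $k_n=n(V-P_{1/n}V)$ are nonnegative and universally measurable. Fix
$x$ and work under $\Prob_x$. Here $dD^-_t=(\gen g)^-(X_t)\,dt$, so
Theorem~\ref{mainthm} and Lebesgue's differentiation theorem give
$A_t=\int_0^ta_s\,ds$, where
\[
a_t=\liminf_{n\to\infty}n\,(A_{t+1/n}-A_t),
\]
and $0\le a_t\le(\gen g)^-(X_t)$ for $dt\otimes\Prob_x$-almost all $(t,\omega)$.
The process $a$ is adapted because the filtration is right-continuous. By the
Markov property and \eqref{decS},
\[
k_n(X_t)=\E_x[\,n(A_{t+1/n}-A_t)\mid\F_t\,].
\]
The conditional Fatou lemma gives $k(X_t)\ge a_t$ a.s.\ for each $t$. Fatou's
lemma for $dt\otimes\Prob_x$, followed by Fubini's theorem, gives
\begin{align*}
\E_x\int_0^\infty k(X_t)\,dt
&\le\liminf_{n\to\infty}\E_x\int_0^\infty n\int_t^{t+1/n}a_s\,ds\,dt\\
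&\le\E_x\int_0^\infty a_s\,ds<\infty .
\end{align*}
Therefore $a_t=k(X_t)=\min\{k,(\gen g)^-\}(X_t)$ almost everywhere. Substituting
this into \eqref{decS} proves the claim.
\end{proof}

\appendix
\section{Two points of convention}\label{appx}
Suppose the horizon is infinite. If \eqref{decS} is extended to $t=\infty$ with
$S_\infty=G_\infty$, then $A$ acquires an atom $S_{\infty-}-G_\infty$ there. The
example $G_t=\sin t$ shows that this atom can be positive. But in that example
$D^-$ is unbounded, and has no extension to a finite measure on $(0,\infty]$. The
next lemma shows that this is the only way in which an atom can arise. In
particular, $A_t-A_s\le D^-_t-D^-_s$ also holds for $t=\infty$, with
$D^-_\infty=\lim_{t\to\infty}D^-_t$.

\begin{lemma}\label{endpoint}
Under Assumption~\ref{ass}, $S_{\infty-}=G_\infty$ almost surely on
$\{D^-_\infty<\infty\}$.
\end{lemma}
\begin{proof}
For $t\ge r$ we have $G_t\le S_t\le\E[\sup_{u\ge r}G_u\mid\F_t]$. Letting
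$t\to\infty$ and then $r\to\infty$ gives $S_{\infty-}=\limsup_{t\to\infty}G_t$. So
it suffices to show that $G$ converges on $\{D^-_\infty\le c\}$ for each $c>0$.

The predictable set $\{D^-\le c\}$ is an interval of the form $[0,\zeta)$ or
$[0,\zeta]$. Hence the local submartingale
\[
\int_0^\cdot1_{\{D^-_s\le c\}}\,d(N+D^+)_s
\]
is the process $G-G_0+D^-$, stopped just before $\zeta$ or at $\zeta$,
respectively. Its absolute value is at most $2\sup_t|G_t|+c$, so it is an
$L^1$-bounded submartingale and converges almost surely. On
$\{D^-_\infty\le c\}$ we have $\zeta=\infty$, so $G$ converges there.
\end{proof}

\begin{lemma}\label{borel}
In Theorem~\ref{markov}, suppose that $\gen g$ is Borel and that each $P_t$ maps
bounded Borel functions to Borel functions. Then $V$ and $\gen V$ are Borel.
\end{lemma}
\begin{proof}
Let $V_n\le V$ be the value function when stopping is restricted to the finite set
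$2^{-n}\mathbb Z\cap[0,n]$. It is Borel by backward induction. For $\tau\in\T$, the
stopping times $\tau_n=(2^{-n}\lceil2^n\tau\rceil)\wedge n$ satisfy
$\liminf_nG_{\tau_n}\ge G_\tau$. Fatou's lemma and \eqref{sup} give
$V=\sup_nV_n$. So $V$ is Borel, and hence so are $k$ and $\gen V$.
\end{proof}

\end{document}
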